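\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bi}{\mathbf i}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Totally nonnegative Hessenberg varieties]{Totally nonnegative Hessenberg varieties\\ and products of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rietsch conjectured that the totally nonnegative part of the Peterson variety, decomposed into its Richardson strata, is a cube. This was proved by Abe--Zeng in type A and by Abe--Gui--Zeng in all types. We extend the result to regular nilpotent Hessenberg varieties. Erasing any set of edges from a Dynkin diagram produces a Hessenberg variety $Y$ and a semisimple group $G'$. We prove in all Lie types that $Y_{\ge0}$ is homeomorphic, cell by cell, to the totally nonnegative flag variety of $G'$. The cube is the case in which every edge is erased. In types A, D, E this is best possible: for no other indecomposable Hessenberg space do the Richardson strata form a CW complex.
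\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split semisimple group with Dynkin diagram $I$ and Weyl group $W$. Lusztig \cite{Lu} defined the totally nonnegative part $(G/B)_{\ge0}$ of its flag variety. The open Richardson varieties cut this space into cells $R_{v,w}$, one for each pair $v\le w$ in $W$. Galashin--Karp--Lam \cite{GKL} proved that these cells form a regular CW complex homeomorphic to a closed ball, and Bao--He \cite{BH} gave a second proof.

Let $e=\sum_{i\in I}e_i$ be the standard regular nilpotent element. By a \emph{Hessenberg space} we always mean an indecomposable one, that is, a $B$-stable subspace $H\subseteq\fg$ containing $\fb$ and all the root spaces $\fg_{-\alpha_i}$. The associated regular nilpotent Hessenberg variety is
\[
Y\coloneqq\{gB\in G/B\mid \Ad_{g^{-1}}e\in H\}.
\]
Its totally nonnegative part $Y_{\ge0}\coloneqq Y\cap(G/B)_{\ge0}$ is the disjoint union of the \emph{Richardson strata} $Y_{v,w}\coloneqq Y\cap R_{v,w}$.

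The largest $H$ gives $G/B$, and the smallest gives the Peterson variety. For the latter, Rietsch \cite[Conjecture~10.3]{Ri06} predicted a homeomorphism from $Y_{\ge0}$ to a cube taking the strata to the open faces. Abe--Zeng \cite{AZ} proved this in type A by mapping $Y$ to a toric orbifold. Abe--Gui--Zeng \cite{AGZ} carried the method to all Lie types, using a parametrization due to Lam--Rietsch \cite{LR}.

In this paper, we place the cube and $(G/B)_{\ge0}$ in one family. Erase an arbitrary set of edges from $I$, and call the connected components $J_1,\dots,J_m$ of the remaining graph \emph{blocks}. Let $\mathfrak p_{J_a}$ be the standard parabolic subalgebra and $G_a$ the semisimple subgroup attached to $J_a$. Put
\begin{equation}\label{eq:H}
H=\mathfrak p_{J_1}+\dots+\mathfrak p_{J_m},\qquad G'=G_1\times\dots\times G_m .
\end{equation}
We mark the objects attached to $G'$ with a prime. For $w\in W$, let $w'\in W'$ be the tuple of its right parabolic components for $J_1,\dots,J_m$. We call $w$ \emph{admissible} if $\dot wB\in Y$. The map $w\mapsto w'$ is a bijection from the admissible elements to $W'$ (Lemma~\ref{lem:join}).

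\begin{thmA}
Let $G$ be of any Lie type, and let $H$ be as in \eqref{eq:H}. Then $Y_{v,w}\neq\emptyset$ if and only if $v,w$ are admissible and $v'\le w'$. There is a homeomorphism
\[
Y_{\ge0}\longrightarrow (G'/B')_{\ge0}=(G_1/B_1)_{\ge0}\times\dots\times(G_m/B_m)_{\ge0}
\]
which maps each nonempty $Y_{v,w}$ onto $R'_{v',w'}$. In particular, the Richardson strata make $Y_{\ge0}$ a regular CW complex homeomorphic to a closed ball.
\end{thmA}

When all edges are erased, $Y$ is the Peterson variety and each factor is a closed interval. So Theorem A contains the cube theorems of \cite{AZ,AGZ}, and our proof does not use them. The second theorem shows that the range of Theorem A is optimal in simply laced types.

\begin{thmB}
Let $G$ be simply laced, and let $H$ be any Hessenberg space. The nonempty Richardson strata of $Y_{\ge0}$ are the cells of a CW complex if and only if $H$ is of the form \eqref{eq:H}.
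\end{thmB}

For $G=SL_n$, the strata therefore form a CW complex for exactly $2^{n-2}$ Hessenberg spaces. The corresponding varieties are
\[
\{V_\bullet\mid eV_k\subseteq V_{k+1}\text{ for all }k\in S\},\qquad S\subseteq\{1,\dots,n-2\}.
\]
We do not prove a converse in non-simply laced types, and we do not determine the homeomorphism type of $Y_{\ge0}$ for the remaining $H$.

Here is the idea of the proof. In the big cell $U^-B/B$, we realize $Y_{\ge0}$ as the critical locus of a function along the fibers of a map to the corresponding space for $G'$. The use of critical points and convexity comes from the mirror-symmetric treatment of the Peterson variety \cite{Ri06,Ri08,LR}. The new difficulty is that no Lusztig chart is adapted to two adjacent blocks at once. We construct a different chart, adapted to all blocks, in which the function is still a positive Laurent polynomial. This gives a Lipschitz estimate, which passes to all strata by a limit. Finally, we replace the toric geometry of \cite{AZ} by the broken orbits of a flow on $Y_{\ge0}$. Recovering a space from its broken orbits is an idea from Morse theory \cite{CJS}.

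The paper is arranged as follows. Section 2 fixes notation. Section 3 describes $Y$ by critical points, and Section 4 constructs the chart. Sections 5 and 6 study the strata, first in the big cell and then in general. Section 7 treats broken orbits. We prove Theorem A in Section 8 and Theorem B in Section 9.

\section{Notations}

\subsection{Groups and flag varieties}
We take $G$ simply connected and fix a pinning $(T,B,B^-,x_i,y_i)$, where $x_i(t)=\exp(te_i)$ and $y_i(t)=\exp(tf_i)$. Groups, Lie algebras and varieties are identified with their real points. Let $U,U^-$ be the unipotent radicals of $B,B^-$, and let $\langle\ ,\ \rangle$ be the Killing form. We set $\dot s_i=x_i(-1)y_i(1)x_i(-1)$ and define $\dot w$ by a reduced word. We write
\[
X_w^\circ=B\dot wB/B,\qquad \Omega_v^\circ=B^-\dot vB/B,\qquad R_{v,w}=(G/B)_{\ge0}\cap\Omega_v^\circ\cap X_w^\circ .
\]

Let $\rho\colon\R_{>0}\to T$ be the one-parameter subgroup with $\alpha_i(\rho(s))=s^{-1}$ for all $i$. Its fixed points in $G/B$ are the points $\dot wB$. In root coordinates, $\rho(s)$ acts on $\Omega_w^\circ$, and $\rho(s^{-1})$ acts on $X_w^\circ$, by positive integer powers of $s$. Both $\rho(s)$ and $\exp(e)$ preserve $Y_{\ge0}$. Letting $s\to0$ and $s\to\infty$, we see that $Y_{v,w}=\emptyset$ unless $v$ and $w$ are admissible.

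\subsection{The Weyl group}
Let $N(w)=\{\alpha\in\Phi^+\mid w\alpha<0\}$. The left weak order is given by $u\preceq w\Leftrightarrow N(u)\subseteq N(w)$, or equivalently $\ell(w)=\ell(wu^{-1})+\ell(u)$. It is a lattice \cite[Sect.~3.2]{BB}, with join $\vee$. For $J\subseteq I$, write $w=w^Jw_J$, where $w_J\in W_J$ and $w^J$ is the shortest element of $wW_J$. Then $N(w_J)=N(w)\cap\Phi_J$.

\subsection{Total positivity}
For a word $\bi=(i_1,\dots,i_l)$, put $y_\bi(b)=y_{i_1}(b_1)\cdots y_{i_l}(b_l)$. We use the following known facts.

\smallskip\noindent
\textbf{(P1)} (\cite{Lu}.) If $\bi$ is a reduced word of $w$, then $y_\bi$ is injective on $(\R^\times)^l$. It maps $\R_{>0}^l$ diffeomorphically onto an open subset $U^-(w)$ of $U^-\cap B\dot wB$, which does not depend on $\bi$. We call the $b_k$ \emph{Lusztig parameters}. The closure of $U^-(w)$ is $\bigsqcup_{v\le w}U^-(v)$, and $y_i(t)U^-(w)\subseteq U^-(\max\{w,s_iw\})$ for $t>0$. The union $U^-_{\ge0}$ of these cells is a closed monoid. The cell $U^-_{>0}=U^-(w_0)$ is an ideal of it and contains $\exp(t\sum f_i)$ for $t>0$.

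\smallskip\noindent
\textbf{(P2)} (See \cite[Lemma~4.1]{AGZ}.) The map $y\mapsto yB$ identifies $U^-(w)$ with $R_{1,w}$, and $\exp(e)R_{v,w}\subseteq R_{1,w}$. We regard $Y_{1,w}$ as a subset of $U^-(w)$.

\smallskip\noindent
\textbf{(P3)} (\cite[Proposition~5.2 and Theorem~11.3]{MR}.) Let $v\le w$, and let $\bi$ be a reduced word of $w$. Put $v_{(l)}=v$ and $v_{(k-1)}=\min\{v_{(k)},v_{(k)}s_{i_k}\}$. Then $v_{(0)}=1$. Call $k$ \emph{free} if $v_{(k-1)}=v_{(k)}$. Put $g_k=y_{i_k}(t_k)$ for free $k$, and $g_k=\dot s_{i_k}$ otherwise. Then $t\mapsto g_1\cdots g_lB$ is a diffeomorphism $\R_{>0}^{\ell(w)-\ell(v)}\to R_{v,w}$.

\smallskip\noindent
\textbf{(P4)} (\cite[Theorems~A and B]{BH}.) The cell $R_{v,w}$ is a connected component of $\Omega_v^\circ\cap X_w^\circ$. For each $u\in W$ there is a $T$-equivariant isomorphism
\[
\varphi_u=(\varphi_u^+,\varphi_u^-)\colon \dot uU^-B/B\to X_u^\circ\times\Omega_u^\circ
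\]
which sends $q\in X_u^\circ$ to $(q,\dot uB)$ and $q\in\Omega_u^\circ$ to $(\dot uB,q)$. For $v\le u\le w$, we have $\varphi_u^{-1}(R_{v,u}\times R_{u,w})=R_{v,w}$.

\smallskip\noindent
\textbf{(P5)} (\cite[Theorem~5.8]{BZ}.) Let $\eta$ be a highest weight vector of fundamental weight $\varpi$, and let $\Delta_{u\varpi,v\varpi}(g)$ be the coefficient of $\dot u\eta$ in $g\dot v\eta$. For any word $\bi$, the polynomial $\Delta_{u\varpi,v\varpi}(y_\bi(b))$ has nonnegative coefficients.

\smallskip
If $\bi$ is a reduced word of $u$, then $\Delta_{u\varpi,\varpi}(y_\bi(b))$ is a single monomial, because it has no zero on $(\C^\times)^l$.

\section{Hessenberg varieties associated to blocks}

Until Section 9, $H$ is given by \eqref{eq:H}. Put $\Phi'=\bigcup_a\Phi^+_{J_a}$, $w_a=w_{J_a}$ and $w^a=w^{J_a}$, so that $w'=(w_1,\dots,w_m)$.

\subsection{Admissible elements}
The next lemma belongs to the lattice theory of erasing edges, developed by Reading \cite{Re}. We include the short proof.

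\begin{lemma}\label{lem:join}
{\rm(1)} Let $K_1,\dots,K_p\subseteq I$ be pairwise disjoint, and let $u_a\in W_{K_a}$. Then $\bigvee_a u_a$ is the least element of $\{w\in W\mid w_{K_a}=u_a\text{ for all }a\}$ in the weak order.

{\rm(2)} An element $w$ is admissible if and only if $w=\bigvee_a w_a$. Hence $w\mapsto w'$ is a bijection from the admissible elements to $W'$.
\end{lemma}

\begin{proof}
(1) The simple roots are linearly independent, so some Weyl chamber restricts to a prescribed chamber for every $K_a$. Thus the set contains an element $w$. For any such $w$ we have $u_a\preceq\bigvee u_a\preceq w$. Intersecting inversion sets with $\Phi_{K_a}$ shows that $\bigvee u_a$ lies in the set.

(2) Admissibility means that $-w^{-1}\alpha_j\in\Phi'$ whenever $s_jw\prec w$. This root is the only element of $N(w)\setminus N(s_jw)$. So $w$ is admissible exactly when no $s_jw\prec w$ has the same image in $W'$. By (1), this happens exactly when $w=\bigvee w_a$.
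\end{proof}

\subsection{Right factors}
By (P1), each $y\in U^-(w)$ factors uniquely as $y=y^J\,\pi_J(y)$ with $y^J\in U^-(w^J)$ and $\pi_J(y)\in U^-(w_J)$. Let $U^-_{J,\ge0}=\bigsqcup_{u\in W_J}U^-(u)$. Uniqueness gives
\begin{equation}\label{eq:pi}
\pi_J(yg)=\pi_J(y)g\quad(g\in U^-_{J,\ge0}),\qquad \pi_K\circ\pi_J=\pi_K\quad(K\subseteq J).
\end{equation}
We write $y^a=y^{J_a}$ and $\pi_a=\pi_{J_a}$, and set
\[
\pi=(\pi_1,\dots,\pi_m)\colon U^-_{\ge0}\to U'^{\,-}_{\ge0}=\textstyle\prod_aU^-_{J_a,\ge0}.
\]
This map is smooth on each cell, but in general it is not continuous.

\subsection{Description of $Y$ by critical points}
Let $\fm=H^\perp=\bigoplus_{\alpha\in\Phi^+\setminus\Phi'}\fg_\alpha$. The spaces $\fm_q=\Ad_g\fm$, for $q=gB$, form a vector bundle on $G/B$. Then $Y$ is the zero set of the section $\sigma(q)=\langle e,\cdot\,\rangle|_{\fm_q}$ of the dual bundle. For $q\in Y_{v,w}$, put
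\[
\Theta_q=\{\xi\in T_qR_{v,w}\mid d\sigma(\xi)=0\}.
\]
Let $\chi\colon U^-\to\R$ be the homomorphism with differential $\langle e,\cdot\,\rangle$. Thus $\chi(y_\bi(b))=\sum_k\langle e_{i_k},f_{i_k}\rangle b_k$, and the coefficients are positive. In particular, $\chi$ is proper on $U^-_{\ge0}$.

\begin{lemma}\label{lem:crit}
For every $w\in W$, the map $\pi\colon U^-(w)\to\prod_aU^-(w_a)$ is a submersion. On $U^-(w)$, the section $\sigma$ is the image of the fiberwise differential of $\chi$ under an injective bundle map. In particular, $Y_{1,w}$ is the set of critical points of $\chi$ along the fibers of $\pi$.
\end{lemma}

\begin{proof}
The map $y\mapsto By$ embeds $U^-(w)$ as an open subset of $B\backslash B\dot wB$, on which $U$ acts transitively from the right. Write $U=U^a\rtimes U_a$, where $U_a=U\cap G_a$ and $U^a$ is the unipotent radical of the parabolic subgroup. The resulting homomorphism $U\to\prod_aU_a$, $u\mapsto(u_a)$, is surjective with kernel $\exp\fm$. It maps the stabilizer of $B\dot w$ onto the product of the stabilizers of the points $B_a\dot w_a$. Hence $B\dot wu\mapsto(B_a\dot w_au_a)_a$ is a well-defined submersion whose fibers are the orbits of $\exp\fm$.

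This submersion extends $\pi$. Indeed, $\dot w^aB_a\subseteq B\dot w^a$, so $y^a\in B\dot w^aU^a$. If $\pi_a(y)\in B_a\dot w_au_a$, then $y\in B\dot wU^au_a$, because $G_a$ normalizes $U^a$.

Finally, let $\xi\in\fm$ and write $By\exp(t\xi)=By(t)$ with $y(t)\in U^-$. The derivative of $y(t)y^{-1}$ at $t=0$ is the $\fu^-$-component of $\Ad_y\xi$. Since $\langle e,\fb\rangle=0$, the derivative of $\chi(y(t))$ is $\langle e,\Ad_y\xi\rangle$.
\end{proof}

\section{A chart adapted to all blocks}

We call a nonzero Laurent polynomial \emph{positive} if its coefficients are nonnegative.

\subsection{Attaching a chain}
Let $J$ and $K=\{k_1,\dots,k_r\}$ be disjoint subsets of $I$. Assume that $k_1,\dots,k_r$ is a chain of type $A_r$ in this order, and that none of $k_2,\dots,k_r$ is adjacent to $J$. Put $c_j=s_{k_j}\cdots s_{k_1}$ and $c_0=1$.

\begin{lemma}\label{lem:chain}
Let $u\in W_J$ and write $u\vee c_r=\omega u$. Let $b$ denote the Lusztig parameters of $g\in U^-(u)$ for a fixed reduced word. There is a diffeomorphism
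\[
U^-(u)\times\R_{>0}^r\times\R_{>0}^{\ell(\omega)-r}\to U^-(u\vee c_r),\qquad (g,t,z)\mapsto pg,
\]
with $p\in U^-(\omega)$, which has the following properties.
\begin{enumerate}
\item $\pi_J(pg)=g$ and $\pi_K(pg)=y_{k_r}(t_r)\cdots y_{k_1}(t_1)$.
\item For some reduced word of $\omega$, the Lusztig parameters of $p$ are positive Laurent polynomials in $(b,t,z)$ with no negative powers of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Put $I_j=J\cup\{k_1,\dots,k_j\}$ and $u_j=u\vee c_j\in W_{I_j}$. Then $u_j=\omega_ju_{j-1}$ with lengths adding, and $s_{k_j}$ occurs in $\omega_j$. An element of $U^-(u_r)$ is uniquely a product $p_r\cdots p_1g$ with $p_j\in U^-(\omega_j)$ and $g\in U^-(u)$.

Fix a reduced word of $\omega_j$, and let $\lambda_j$ be the Lusztig parameter of $p_j$ at one occurrence of the letter $k_j$. Divide the parameters at the other occurrences of $k_j$ by $\lambda_j$. These quotients and the parameters at the other letters form a tuple $z_j$. Then $(b,\lambda,z)$ is a global coordinate system on $U^-(u_r)$.

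Put $g_j=p_j\cdots p_1g$. By Lemma~\ref{lem:join}, $(u_j)_J=u$ and $(u_j)_K=c_j$. Hence $\pi_J(g_j)=g$. Put $h_j=g_j^K\in U^-(u_jc_j^{-1})$, so that $h_0=g$. The element $p_jh_{j-1}$ lies in $U^-(u_jc_{j-1}^{-1})$, and $(u_jc_{j-1}^{-1})_K=s_{k_j}$. By \eqref{eq:pi}, there are therefore positive functions $t_j$ with
\begin{equation}\label{eq:h}
p_jh_{j-1}=h_j\,y_{k_j}(t_j),\qquad g_j=h_j\,y_{k_j}(t_j)\cdots y_{k_1}(t_1).
\end{equation}
We shall replace the coordinates $\lambda$ by $t$. Put $D_j=(t_1\cdots t_j)^{-1}$ and $D_0=1$.

\emph{Step 2: positivity of $D_j$.} For a fundamental weight $\varpi$ with highest weight vector $\eta$, we have
\begin{equation}\label{eq:van}
\Delta_{u_j\varpi,\,c_i\varpi}(h_j)=0\qquad\text{if $0\le i<j$ and $c_i\varpi\ne c_j\varpi$.}
\end{equation}
To see this, put $x=u_jc_j^{-1}=u_j^K$. Then $h_j\dot c_i\in B\dot x\dot c_iB$, so all weights of $h_j\dot c_i\eta$ are $\ge xc_i\varpi$. Since $x\Phi_K^+\subseteq\Phi^+$, we have $xc_i\varpi>xc_j\varpi=u_j\varpi$.

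Let $\eta_j$ be a highest weight vector of weight $\varpi_{k_j}$. The element $y_{k_j}(t_j)\cdots y_{k_1}(t_1)$ fixes $\dot c_j\eta_1$ and sends $\eta_1$ to $\sum_{i=0}^jt_1\cdots t_i\,\dot c_i\eta_1$. So \eqref{eq:h} and \eqref{eq:van} give
\[
D_j=\frac{\Delta_{u_j\varpi,\,c_j\varpi}(g_j)}{\Delta_{u_j\varpi,\,\varpi}(g_j)},\qquad \varpi=\varpi_{k_1}.
\]
The denominator is a monomial. It does not involve $b$, because $g\eta_1=\eta_1$. By (P5), $D_j$ is a positive Laurent polynomial in $(b,\lambda,z)$ with no negative powers of $b$.

\emph{Step 3: a recursion.} Let $V_j$ be the module generated by $\eta_j$ under the semisimple subgroup $G_{I_j}$. The \emph{level} of a weight $\mu$ of $V_j$ is the coefficient of $\alpha_{k_j}$ in $\varpi_{k_j}-\mu$. The level $0$ part is $\R\eta_j$. For $j\ge2$, our hypothesis on $K$ makes $f_{k_j}\eta_j$ a highest weight vector for $G_{I_{j-1}}$ of weight $\varpi_{k_{j-1}}$. So there is a $G_{I_{j-1}}$-linear map $\iota_j$ from $V_{j-1}$ to the level $1$ part of $V_j$ with $\iota_j\eta_{j-1}=f_{k_j}\eta_j$. For $j=1$, let $\iota_1\colon V_0\to V_1$ be the inclusion of the level $1$ part.

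Put $\zeta_0=gf_{k_1}\eta_1\in V_0$, and $\zeta_j=D_jh_j\eta_j\in V_j$ for $j\ge1$. Applying $h_j=p_jh_{j-1}y_{k_j}(-t_j)$ to $D_j\eta_j$, we find
\[
\zeta_j=p_j(D_j\eta_j-\iota_j\zeta_{j-1}).
\]
Let $\phi_j\colon V_j\to\R$ be the coefficient of $\dot u_j\eta_j=\dot\omega_j\eta_j$. Then $\phi_j(p_j\eta_j)$ is a monomial, and $\phi_j(\zeta_j)=0$ by \eqref{eq:van}. Hence
\begin{equation}\label{eq:rec}
D_j=L_j(\zeta_{j-1}),\qquad \zeta_j=D_j\eta_j+M_j(\zeta_{j-1}),
\end{equation}
where
\[
L_j(\zeta)=\frac{\phi_j(p_j\iota_j\zeta)}{\phi_j(p_j\eta_j)},\qquad M_j(\zeta)=L_j(\zeta)(p_j\eta_j-\eta_j)-p_j\iota_j\zeta .
\]
The entries of the linear maps $L_j$ and $M_j$ are Laurent polynomials in $(\lambda_j,z_j)$. The part of $p_j$ which raises the level by $n$ is homogeneous of degree $n$ in $\lambda_j$. Therefore $L_j$ is homogeneous of degree $-1$ in $\lambda_j$, and $M_j$ has no negative powers of $\lambda_j$.

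\emph{Step 4: solving for $\lambda_j$.} Iterating \eqref{eq:rec} gives
\begin{equation}\label{eq:sum}
D_j=\lambda_j^{-1}\sum_{i=0}^{j-1}D_iA_{ij},
\end{equation}
where $A_{0j}=\lambda_jL_jM_{j-1}\cdots M_1(\zeta_0)$, and $A_{ij}=\lambda_jL_jM_{j-1}\cdots M_{i+1}(\eta_i)$ for $i\ge1$. Each $A_{ij}$ is a polynomial in $\lambda_{i+1},\dots,\lambda_{j-1}$ and involves no other $\lambda$. For $i\ge1$, the factor $D_i$ involves only the variables of $g,p_1,\dots,p_i$ and is homogeneous of degree $-1$ in $\lambda_i$, while $A_{ij}$ involves only the variables of $p_{i+1},\dots,p_j$.

Consider a monomial of $D_iA_{ij}$. Then $i$ is the largest index for which $\lambda_i$ has a negative exponent in it, and $i=0$ if there is no such index. So different summands of \eqref{eq:sum} share no monomial. By Step 2, each $D_iA_{ij}$ has nonnegative coefficients. As $D_i$ is positive and the two factors use disjoint variables, $A_{ij}$ has nonnegative coefficients too. It has no negative powers of $b$. Now \eqref{eq:sum} reads
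\[
\lambda_j=t_j\sum_{i=0}^{j-1}t_{i+1}\cdots t_{j-1}\,A_{ij}.
\]
The sum is a positive function of $b,z,\lambda_1,\dots,\lambda_{j-1}$. Thus $(b,\lambda,z)\mapsto(b,t,z)$ is a triangular diffeomorphism of the positive orthant. By induction on $j$, each $\lambda_j$ is a positive Laurent polynomial in $(b,t,z)$ with no negative powers of $b$. This proves the lemma with $p=p_r\cdots p_1$.
\end{proof}

\subsection{The chart}

\begin{proposition}\label{prop:chart}
Let $w$ be admissible. There are reduced words $\bi$ of $w$ and $\bi_a$ of $w_a$, and a diffeomorphism
\[
\R_{>0}^{\ell(w')}\times\R_{>0}^{\ell(w)-\ell(w')}\to U^-(w),\qquad (t,z)\mapsto y(t,z),
\]
with the following properties.
\begin{enumerate}
\item The tuple $t$ lists the Lusztig parameters of $\pi_1(y),\dots,\pi_m(y)$ for $\bi_1,\dots,\bi_m$.
\item The Lusztig parameters of $y$ for $\bi$ are positive Laurent polynomials in $(t,z)$.
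\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $I$ is connected. It has at most one branch node or multiple edge. Let $J_1$ be a block containing the branch node or an end of the multiple edge; in type A, take any block. Number the other blocks so that every $J_1\cup\dots\cup J_a$ is connected. For $a\ge2$, the block $J_a$ is then a chain $k_1,k_2,\dots$ of type A in which only $k_1$ is adjacent to $J\coloneqq J_1\cup\dots\cup J_{a-1}$.

We construct the chart for $w_1\vee\dots\vee w_a$ by induction on $a$, starting from a Lusztig chart of $U^-(w_1)$. Let $u=w_1\vee\dots\vee w_{a-1}$. Write $w_a=c_rx$ with $r\ge0$ and $x\in W_{J_a\setminus\{k_1\}}$. We claim that
\[
u\vee w_a=(u\vee c_r)\,x,\quad\text{with lengths adding.}
\]
The lengths add because $(u\vee c_r)_{J_a}=c_r$. The elements above $w_a$ in the weak order are the length-additive products $\tilde ux$ with $\tilde u\succeq c_r$. Since $x$ fixes $\Phi_J$ pointwise, $\tilde ux\succeq u$ if and only if $\tilde u\succeq u$. This proves the claim.

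So every element of $U^-(u\vee w_a)$ is uniquely $y=pg\tilde g$, with $pg$ as in Lemma~\ref{lem:chain} and $\tilde g\in U^-(x)$. We have $\pi_a(y)=y_{k_r}(t_r)\cdots y_{k_1}(t_1)\tilde g$. We also have $\pi_J(y)=g$, because $\tilde g$ commutes with $g$. Now use the chart already constructed for $g$, and a Lusztig chart for $\tilde g$. Property (1) follows from \eqref{eq:pi}. Property (2) holds because the parameters of $g$ occur in those of $p$ only with nonnegative exponents.
\end{proof}

\begin{example}
Let $G=SL_4$, $J_1=\{1\}$, $J_2=\{2,3\}$ and $w=w_0$. The chart is
\[
y=y_2(z_2)\,y_3\Big(t_2+\frac{t_0t_1t_2}{z_1z_2}\Big)\,y_1(z_1)\,y_2\Big(t_1+\frac{t_0t_1}{z_1}\Big)\,y_1(t_0)\,y_3(t_3),
\]
with $\pi_1(y)=y_1(t_0)$ and $\pi_2(y)=y_3(t_2)y_2(t_1)y_3(t_3)$.
\end{example}

\section{Richardson strata in the big cell}

\subsection{Description of the strata $Y_{1,w}$}
The uniqueness of the positive critical point of a positive Laurent polynomial is a standard convexity argument; see \cite{JR}. We also need a uniform estimate.

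\begin{proposition}\label{prop:graph}
Let $w$ be admissible, and let $b$ denote the Lusztig parameters for the word $\bi$ of Proposition~\ref{prop:chart}. Then $Y_{1,w}$ is the graph of a smooth map $z=z(t)$ on $\R_{>0}^{\ell(w')}$, and its tangent space at $q$ is $\Theta_q$. There is a constant $C$ such that
\[
|d\log b|\le C\,|d\log t|\qquad\text{on }Y_{1,w}.
\]
\end{proposition}

\begin{proof}
Write $\chi(y(t,z))=\sum_\nu m_\nu$, where $m_\nu$ is a positive multiple of a monomial $t^{P_\nu}z^{Q_\nu}$. Every monomial of every $b_k$ occurs in this sum. The vectors $Q_\nu$ span $\R^{\ell(w)-\ell(w')}$, since otherwise $y(t,z)$ would be constant along a line in $\log z$. Hence the Hessian $\sum m_\nu Q_\nu Q_\nu^{T}$ of $\chi$ in the variables $\log z$ is positive definite.

By (P2), $\exp(e)\dot wB\in Y_{1,w}$. By Lemma~\ref{lem:crit}, we have $\sum m_\nu Q_\nu=0$ at this point. So $0$ is an interior point of the convex hull of the $Q_\nu$. Therefore $\chi$ is proper on every fiber $t=\text{const}$, and it has exactly one critical point there, which is nondegenerate. With Lemma~\ref{lem:crit} and the implicit function theorem, this gives the first claim.

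Differentiating $\sum m_\nu Q_\nu=0$ along $Y_{1,w}$ gives
\[
\sum_\nu m_\nu\,(P_\nu\cdot d\log t+Q_\nu\cdot d\log z)\,Q_\nu=0 .
\]
For each set $S$ of indices such that $(Q_\nu)_{\nu\in S}$ is a basis, let $\xi_S$ solve $P_\nu\cdot d\log t+Q_\nu\cdot\xi_S=0$ $(\nu\in S)$. By Cramer's rule and the Cauchy--Binet formula, $d\log z$ is the average of the $\xi_S$ with weights proportional to $\det(Q_\nu)_{\nu\in S}^2\prod_{\nu\in S}m_\nu$. This is a classical identity for weighted least squares \cite{BT}. The $\xi_S$ are finitely many fixed linear functions of $d\log t$, so $|d\log z|\le C_1|d\log t|$ for a constant $C_1$. Finally, each $d\log b_k$ is a convex combination of the forms $P_\nu\cdot d\log t+Q_\nu\cdot d\log z$.
\end{proof}

\subsection{Closure relations}
By Lemma~\ref{lem:join} and Proposition~\ref{prop:graph}, $\pi$ restricts to a bijection from $\bigsqcup_wY_{1,w}$ to $U'^{\,-}_{\ge0}$. Let $\Gamma$ be its inverse. The next lemma identifies $\Gamma(g_1,\dots,g_m)$ as the common left multiple of $g_1,\dots,g_m$ on which $\chi$ is smallest.

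\begin{lemma}\label{lem:min}
For $\mathbf g=(g_1,\dots,g_m)\in U'^{\,-}_{\ge0}$, the point $\Gamma(\mathbf g)$ is the unique minimizer of $\chi$ on $\mathcal C(\mathbf g)\coloneqq\bigcap_aU^-_{\ge0}\,g_a$.
\end{lemma}

\begin{proof}
The set $\mathcal C(\mathbf g)$ is closed and contains $\Gamma(\mathbf g)$. So a minimizer $y$ exists, say $y\in U^-(w)$. By \eqref{eq:pi}, we have $\mathcal C(\mathbf g)=\pi^{-1}(U'^{\,-}_{\ge0}\,\mathbf g)$. Hence $y$ minimizes $\chi$ on its own fiber of $\pi$. By Lemma~\ref{lem:crit}, $y\in Y_{1,w}$, and so $w$ is admissible. It remains to show that $\pi(y)=\mathbf g$.

Suppose not. Then $\pi_a(y)=y_i(2\eps)h$ for some $a$, some $i\in J_a$, $\eps>0$ and $h\in U^-_{J_a,\ge0}\,g_a$. In particular $s_iw_a\prec w_a$. Let $\tilde w\prec w$ be the join obtained from $\bigvee w_a$ by replacing $w_a$ with $s_iw_a$. Choose $j$ with $\tilde w\preceq s_jw\prec w$. By admissibility, $-w^{-1}\alpha_j$ lies in $(N(w)\setminus N(\tilde w))\cap\Phi'=\{-w_a^{-1}\alpha_i\}$. Thus $w^a\alpha_i=\alpha_j$, and $w^as_i=s_jw^a>w^a$.

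We may therefore write $y^ay_i(\eps)=y_j(\delta)p$ with $\delta>0$ and $p\in U^-(w^a)$. Put $\tilde y=p\,y_i(\eps)h\in U^-(w)$. Then $y=y_j(\delta)\tilde y$ and $\pi_a(\tilde y)=y_i(\eps)h$. For $c\ne a$ we have $(s_jw)_c=w_c$, hence $s_jw^c<w^c$. So $y_j(\delta)\tilde y^c\in U^-(w^c)$, which gives $\pi_c(\tilde y)=\pi_c(y)$. Therefore $\tilde y\in\mathcal C(\mathbf g)$ and $\chi(\tilde y)<\chi(y)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:closure}
The map $\Gamma\colon U'^{\,-}_{\ge0}\to\bigsqcup_wY_{1,w}$ is a homeomorphism. Consequently, for admissible $v$ and $w$, the closure of $Y_{1,w}$ contains $Y_{1,v}$ if $v'\le w'$, and is disjoint from it otherwise.
\end{proposition}

\begin{proof}
Let $\mathbf g^n\to\mathbf g$. For $\eps>0$, put $y_\eps=\exp(\eps\sum f_i)\Gamma(\mathbf g)$. Each $y_\eps g_a^{-1}$ lies in the open set $U^-_{>0}$, so $y_\eps\in\mathcal C(\mathbf g^n)$ for large $n$. Letting $\eps\to0$, we get
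\[
\limsup_n\chi(\Gamma(\mathbf g^n))\le\chi(\Gamma(\mathbf g)).
\]
So the sequence $\Gamma(\mathbf g^n)$ is bounded. Its accumulation points lie in $\mathcal C(\mathbf g)$, and they equal $\Gamma(\mathbf g)$ by Lemma~\ref{lem:min}. Thus $\Gamma$ is continuous. It is proper because $\chi(g_a)\le\chi(\Gamma(\mathbf g))$, so it is a homeomorphism. The last claim follows from (P1) for $G'$.
\end{proof}

\begin{example}
For the Peterson variety of $SL_3$, we have
\[
\Gamma(y_1(t_1),y_2(t_2))=y_1(\sqrt{t_1t_2})\;y_2(t_2+\sqrt{t_1t_2})\;y_1(t_1)\qquad(t_1,t_2\ge0).
\]
\end{example}

\section{Richardson strata of $Y_{\ge0}$}

\subsection{A limit of Lusztig parameters}
Put $\theta_s=\exp(e)\rho(s)$. By (P2), it maps $R_{v,w}$ into $R_{1,w}$. It rescales $e$, so it maps $Y_{v,w}$ into $Y_{1,w}$ and $\Theta_q$ into $\Theta_{\theta_sq}$. Rietsch \cite{Ri06} used the same push into the big cell to prove contractibility in the Peterson case.

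For a reduced word $\bi$ of $w$, define $\Lambda_\bi\colon R_{v,w}\to\R^{\ell(w)}$ as follows. In the notation of (P3), its $k$-th coordinate is $\log t_k$ if $k$ is free, and $0$ otherwise. For $v=1$, these are the logarithms of the Lusztig parameters.

\begin{lemma}\label{lem:limit}
Let $q,\tilde q\in R_{v,w}$ and $\xi\in T_qR_{v,w}$. As $s\to0$, we have
\[
\Lambda_\bi(\theta_sq)-\Lambda_\bi(\theta_s\tilde q)\to\Lambda_\bi(q)-\Lambda_\bi(\tilde q),\qquad d\Lambda_\bi(\theta_{s*}\xi)\to d\Lambda_\bi(\xi).
\]
\end{lemma}

\begin{proof}
On the parameters of (P3), $\rho(s)$ acts by
\begin{equation}\label{eq:scale}
t_k\mapsto s^{n_k}t_k,\qquad n_k=\operatorname{ht}(v_{(k-1)}\alpha_{i_k})\ge1.
\end{equation}
So it suffices to prove the following for $t$ near $0$. We have $\exp(e)g_1\cdots g_lB=y_\bi(b)B$, where $b_k=t_k\kappa_k(t)$ for free $k$, $b_k=\kappa_k(t)$ otherwise, and each $\kappa_k$ is smooth and nonzero near $t=0$.

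Put $\beta_0=\exp(e)$, and solve $\beta_{k-1}g_k=y_{i_k}(b_k)\beta_k$ successively for $b_k$ and $\beta_k\in B$. Let $i=i_k$. On the projective line $\{y_i(t)B\}\cup\{\dot s_iB\}$, the element $\beta_{k-1}$ acts by
\[
t\mapsto\frac{At}{1+A't},
\]
where $A\ne0$ and $A'$ depend smoothly on $\beta_{k-1}$, and $\dot s_iB$ is the point $t=\infty$. This gives the claim for free $k$. If $k$ is not free, then $A'\ne0$ at $t=0$, because $\exp(e)\dot v_{(k)}B\in U^-B/B$ by (P2). Hence $b_k=A/A'$. In both cases $\beta_k$ is smooth near $t=0$.
\end{proof}

\subsection{Description of the strata $Y_{v,w}$}
Put $\ell''(w)=\ell(w)-\ell(w')=|N(w)\setminus\Phi'|$, and set $\fm_q^+=\fm_q\cap\fu$ and $\fm_q^-=\fm_q\cap\fu^-$. Over $X_w^\circ$, the spaces $\fm^+_q$ form a subbundle of corank $\ell''(w)$. Over $\Omega_v^\circ$, the spaces $\fm_q^-$ form a subbundle of rank $\ell''(v)$. We always have $\langle e,\fm_q^+\rangle=0$. If $v$ is admissible and $q\in\Omega_v^\circ$, then $\fm_q^-\subseteq[\fu^-,\fu^-]$, so $\langle e,\fm_q^-\rangle=0$ as well. In that case, $\sigma$ induces on $R_{v,w}$ a section
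\[
\bar\sigma(q)\in\big(\fm_q/(\fm_q^+\oplus\fm_q^-)\big)^*
\]
of a bundle of rank $\ell''(w)-\ell''(v)$, whose zero set is $Y_{v,w}$.

\begin{proposition}\label{prop:strata}
Suppose that $Y_{v,w}\neq\emptyset$. Then $v'\le w'$, and $\bar\sigma$ is transverse to the zero section. With $d=\ell(w')-\ell(v')$, we have $Y_{v,w}\cong\R^d$. If $v\ne w$, the space of $\rho$-orbits in $Y_{v,w}$ is homeomorphic to $\R^{d-1}$.
\end{proposition}

\begin{proof}
For $q\in Y_{v,w}$, the points $\theta_sq\in Y_{1,w}$ tend to $\exp(e)\dot vB\in Y_{1,v}$ as $s\to0$. So $v'\le w'$ by Proposition~\ref{prop:closure}.

Take $\bi$ and $\bi_a$ from Proposition~\ref{prop:chart}. For each $a$, choose a reduced word $\mathbf j_a$ of $w$ which ends with $\bi_a$. Let $\Lambda$ be the list, over all $a$, of the last $\ell(w_a)$ coordinates of $\Lambda_{\mathbf j_a}$. On these positions, the recursion in (P3) for $v$ runs exactly as the one for $v_a$ in the word $\bi_a$. Since $v_a\le w_a$, exactly $\ell(w_a)-\ell(v_a)$ of them are free. So we may regard $\Lambda$ as a map $R_{v,w}\to\R^d$.

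On $R_{1,w}$, the same list is $\log t$. Hence Proposition~\ref{prop:graph}, integrated along segments in $\log t$, gives the following inequalities when $v=1$:
\begin{equation}\label{eq:lip}
\begin{aligned}
|\Lambda_\bi(q)-\Lambda_\bi(\tilde q)|&\le C\,|\Lambda(q)-\Lambda(\tilde q)| &&(q,\tilde q\in Y_{v,w}),\\
|d\Lambda_\bi(\xi)|&\le C\,|d\Lambda(\xi)| &&(\xi\in\Theta_q).
\end{aligned}
\end{equation}
For general $v$, apply the case $v=1$ to $\theta_sq$, $\theta_s\tilde q$ and $\theta_{s*}\xi$, and let $s\to0$. By Lemma~\ref{lem:limit} for the words $\bi$ and $\mathbf j_a$, we obtain \eqref{eq:lip} for $v$.

The map $\Lambda_\bi$ is a diffeomorphism from $R_{v,w}$ onto a linear space. So the second inequality shows that $d\Lambda$ is injective on $\Theta_q$, and $\dim\Theta_q\le d$. But $\Theta_q$ is the kernel of $d\bar\sigma$, and
\[
\dim R_{v,w}-(\ell''(w)-\ell''(v))=d.
\]
Hence $d\bar\sigma$ is surjective, $Y_{v,w}$ is a closed $d$-dimensional submanifold of $R_{v,w}$, and $\Lambda\colon Y_{v,w}\to\R^d$ is a local diffeomorphism. By the first inequality, this map is injective and has closed image. So it is a diffeomorphism. If $v\ne w$, then $d\ge1$, and by \eqref{eq:scale} $\Lambda$ turns the action of $\rho$ into a nontrivial flow by translations.
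\end{proof}

\section{Broken orbits in $Y_{\ge0}$}

\subsection{Definition}
Embed $G/B$ equivariantly in a projective space, with coordinates $X_\nu$ on which $\rho(s)$ acts by $s^{n_\nu}$. The function $\mu=\sum n_\nu X_\nu^2/\sum X_\nu^2$ has positive derivative along every nonconstant $\rho$-orbit. We write $\mu(w)$ for $\mu(\dot wB)$.

A \emph{broken orbit} from $v$ to $w$ is a chain $v=u_0<\dots<u_p=w$, with $p\ge1$, together with a $\rho$-orbit in each $\Omega_{u_{j-1}}^\circ\cap X_{u_j}^\circ$. We regard it as a path $\gamma\colon[\mu(v),\mu(w)]\to G/B$ with $\mu(\gamma(r))=r$, and we use the topology of uniform convergence.

As in Morse theory (cf.\ \cite{BFK}), the broken orbits from $v$ to $w$ form a compact space. Indeed, they have bounded speed outside any neighborhood of the finite set of fixed points, so they are equicontinuous, and a uniform limit is again a broken orbit. Let $\M(v,w)$ be the closed subspace of those contained in $Y_{\ge0}$.

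\subsection{Gluing}

\begin{proposition}\label{prop:glue}
Let $\gamma^0\in\M(v,w)$ have chain $u_0<\dots<u_p$, and put $d=\ell(w')-\ell(v')$. Then $\gamma^0$ has a neighborhood in $\M(v,w)$ homeomorphic to $\R^{d-p}\times[0,1)^{p-1}$, in which the unbroken orbits form $\R^{d-p}\times(0,1)^{p-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: broken orbits in $G/B$.} Choose a point $q_j^0$ on the $j$-th orbit of $\gamma^0$, and put $r_j=\mu(q_j^0)$. Consider points $q_j\in\mu^{-1}(r_j)$ near $q^0_j$, and small real numbers $\eps_1,\dots,\eps_{p-1}$, subject to
\begin{equation}\label{eq:match}
\begin{gathered}
q_1\in\Omega_v^\circ,\qquad q_p\in X_w^\circ,\\
\varphi_{u_j}^-(q_j)=\rho(\eps_j)\varphi_{u_j}^-(q_{j+1}),\qquad
\varphi_{u_j}^+(q_{j+1})=\rho(\eps_j^{-1})\varphi_{u_j}^+(q_j)
\end{gathered}
\end{equation}
for $1\le j<p$. The right hand sides are polynomial in $\eps_j$, so they make sense for all real $\eps_j$. For $\eps_j>0$, the $j$-th pair of equations says $q_j=\rho(\eps_j)q_{j+1}$. For $\eps_j=0$, it says $q_j\in X_{u_j}^\circ$ and $q_{j+1}\in\Omega_{u_j}^\circ$.

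A solution with $\eps\ge0$ thus determines a unique broken orbit through $q_1,\dots,q_p$. By compactness, this broken orbit depends continuously on the solution. Conversely, let $\gamma$ be close to $\gamma^0$. On $[r_j,r_{j+1}]$ it stays in $\dot u_jU^-B/B$, whose only fixed point is $\dot u_jB$, and similarly on the two end intervals. So the points $q_j=\gamma(r_j)$ solve \eqref{eq:match} for some $\eps\ge0$. This $\eps$ is unique and continuous in $\gamma$, since $\varphi_{u_j}^-(q_{j+1})\ne\dot u_jB$.

Schubert cells meet opposite Schubert cells transversally, and $\mu^{-1}(r_j)$ is transverse to the orbit of $q_j^0$. So the system \eqref{eq:match} has surjective differential in $q$ at $(q^0,0)$. By the implicit function theorem, a neighborhood $\mathcal N$ of $\gamma^0$ among all broken orbits has the form $V\times[0,\delta)^{p-1}$, where $V$ is an open ball and the last coordinates are the $\eps_j$.

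\emph{Step 2: all of $\mathcal N$ is nonnegative.} For $S\subseteq\{1,\dots,p-1\}$, let $\mathcal N_S$ be the connected set on which $\eps_j>0$ exactly for $j\in S$. On $\mathcal N_S$, each $q_j$ stays in one open Richardson variety. By (P4), if one member of $\mathcal N_S$ lies in $(G/B)_{\ge0}$, then all do. This applies to $S=\emptyset$.

Suppose that it applies to $S$. Take $\gamma\in\mathcal N_S$ and $j\notin S$. By (P4), the orbit of $\varphi_{u_j}^{-1}(q_j,\rho(s)q_{j+1})$ is nonnegative, and it joins the two neighbors of $u_j$ in the chain of $\gamma$. It contains points which tend to $q_j$ and to $q_{j+1}$ as $s\to0$. Substitute it for the two orbits of $\gamma$ adjacent to $u_j$. By compactness, the resulting broken orbits tend to $\gamma$, so they lie in $\mathcal N_{S\cup\{j\}}$ for small $s$. The claim follows by induction on $|S|$.

\emph{Step 3: the equations of $Y$.} Near $q_j^0$ in $G/B$, choose a smooth subbundle $E_j(q)\subseteq\fm_q$ which is complementary to $\fm_q^+\oplus\fm_q^-$ at $q=q_j^0$. We claim that a member of $\mathcal N$ close to $\gamma^0$ lies in $Y$ if and only if
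\begin{equation}\label{eq:E}
\langle e,E_j(q_j)\rangle=0\qquad(1\le j\le p).
\end{equation}
Necessity is clear. For sufficiency, take a sequence in $\mathcal N$ which satisfies \eqref{eq:E} and tends to $\gamma^0$. We may assume that it lies in one $\mathcal N_S$. Treating each unbroken piece separately, we may also assume that all $\eps_j$ are positive; note that every $u_j$ is admissible. Define subspaces $A_j\subseteq\fm_{q_j}$ by
\[
A_1=\fm^-_{q_1}+E_1(q_1),\qquad A_{j+1}=\Ad_{\rho(\eps_j^{-1})}A_j+E_{j+1}(q_{j+1}).
\]
They are all orthogonal to $e$. We show by induction that, along the sequence, $A_j$ converges in the Grassmannian to
\[
A_j^0\coloneqq\fm^-_{q_j^0}\oplus E_j(q_j^0).
\]
This holds for $j=1$, because $q_1\in\Omega_v^\circ$. Assume it for $j$. The space $A_j^0$ is a complement of $\fm^+_{q_j^0}$, so it has dimension $\ell''(u_j)$. Its elements are nilpotent, so $A_j^0\cap\fb=A_j^0\cap\fu=0$. The operator $\Ad_{\rho(\eps_j^{-1})}$ multiplies $\fg_\alpha$ by $\eps_j^{\operatorname{ht}\alpha}$, and $\eps_j\to0$. Hence every limit of $\Ad_{\rho(\eps_j^{-1})}A_j$ lies in $\fu^-$, and therefore in $\fm^-_{q_{j+1}^0}$. This space also has dimension $\ell''(u_j)$, so it equals the limit. This completes the induction.

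Since $q_p\in X_w^\circ$, we also have $\fm^+_{q_p}\to\fm^+_{q_p^0}$. Thus $\fm_{q_p}=A_p+\fm_{q_p}^+$ far enough along the sequence. Then $q_p\in Y$, and the whole orbit lies in $Y$. This proves the claim.

By Steps 2 and 3, $\M(v,w)$ is given near $\gamma^0$ by \eqref{eq:match}, \eqref{eq:E} and $\eps\ge0$. At $\eps=0$, these equations say that $q_j\in R_{u_{j-1},u_j}\cap\mu^{-1}(r_j)$ and $\bar\sigma(q_j)=0$. By Proposition~\ref{prop:strata}, their differential in $q$ at $(q^0,0)$ is surjective, with kernel of dimension $\sum_j(\ell(u_j')-\ell(u_{j-1}')-1)=d-p$. The implicit function theorem finishes the proof.
\end{proof}

\begin{corollary}\label{cor:nonempty}
We have $Y_{v,w}\neq\emptyset$ if and only if $v,w$ are admissible and $v'\le w'$.
\end{corollary}

\begin{proof}
Necessity is in Proposition~\ref{prop:strata}. For sufficiency, we may assume $1\ne v\ne w$. By Proposition~\ref{prop:closure}, $\dot vB\in\overline{Y_{1,v}}\subseteq\overline{Y_{1,w}}$. By compactness, some member of $\M(1,w)$ passes through $\dot vB$. So $\M(v,w)\ne\emptyset$, and it contains an unbroken orbit by Proposition~\ref{prop:glue}.
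\end{proof}

\subsection{The spaces $\M(v,w)$ are balls}

\begin{proposition}\label{prop:ball}
Let $v,w$ be admissible with $v'<w'$, and put $d=\ell(w')-\ell(v')$. Then $\M(v,w)$ is a closed ball of dimension $d-1$, whose interior consists of the unbroken orbits.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:glue}, $\M(v,w)$ is a compact topological manifold with boundary, and its interior consists of the unbroken orbits. By Proposition~\ref{prop:strata} and Corollary~\ref{cor:nonempty}, the interior is homeomorphic to $\R^{d-1}$. We use induction on $d$; for $d=1$ the space is a point.

Let $d\ge2$. The boundary is the union of the products $\prod_j\M(u_{j-1},u_j)$ over the nonempty chains $u_1'<\dots<u_{p-1}'$ in the open Bruhat interval $(v',w')$. By induction, each product is a closed ball whose boundary is the union of the products for finer chains. So $\partial\M(v,w)$ is a regular CW complex, and its face poset is opposite to the poset of these chains.

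A regular CW complex is homeomorphic to the order complex of its face poset. Here that is the barycentric subdivision of the order complex of $(v',w')$, which is a sphere of dimension $d-2$ by a theorem of Bj\"orner--Wachs \cite[Theorem~2.7.7]{BB}. Finally, a compact topological manifold whose boundary is a sphere and whose interior is an open ball is a closed ball (see \cite[Theorem~2.2]{BH}).
\end{proof}

\section{A proof of Theorem A}

The first claim is Corollary~\ref{cor:nonempty}. All the results above apply also to $G'$ with no edge erased, where the Hessenberg variety is $G'/B'$. This gives a function $\mu'$ and closed balls $\M'(v',w')$ of the same dimensions as the $\M(v,w)$.

For all admissible $v,w$ with $v'<w'$, we construct a homeomorphism $\psi\colon\M(v,w)\to\M'(v',w')$, together with increasing homeomorphisms
\[
\tau_\gamma\colon[\mu(v),\mu(w)]\to[\mu'(v'),\mu'(w')]
\]
depending continuously on $\gamma\in\M(v,w)$. We require both to be compatible with the concatenation of broken orbits.

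We use induction on $\ell(w')-\ell(v')$. On the boundary sphere of $\M(v,w)$, which is empty in the first step, compatibility determines $\psi$ and $\tau$. They are continuous there, because they are continuous on each of the finitely many closed sets $\M(v,u)\times\M(u,w)$. Moreover $\psi$ maps this sphere bijectively onto $\partial\M'(v',w')$. By Proposition~\ref{prop:ball}, we can extend $\psi$ radially to a homeomorphism of balls. At the center we let $\tau_\gamma$ be the affine map, and we interpolate linearly along the radii. This is possible because increasing homeomorphisms form a convex set.

Now define $\Psi\colon Y_{\ge0}\to(G'/B')_{\ge0}$ by
\[
\Psi(\gamma(r))=\psi(\gamma)(\tau_\gamma(r)).
\]
A point which is not fixed lies on a unique orbit. So compatibility with concatenation shows that $\Psi$ is well defined. It sends $\dot wB$ to $\dot w'B'$, and it maps each nonempty $Y_{v,w}$ bijectively onto $R'_{v',w'}$. The evaluation map
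\[
\bigsqcup_{v'<w'}\M(v,w)\times[\mu(v),\mu(w)]\to Y_{\ge0}
\]
is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Therefore $\Psi$ is continuous. As a continuous bijection of compact Hausdorff spaces, it is a homeomorphism. The last claim of Theorem A follows from the theorem of \cite{GKL} for $G'$. \qed

\section{A proof of Theorem B}

Now let $H$ be an arbitrary Hessenberg space. The set $\Phi_H=\{\alpha\in\Phi^+\mid\fg_{-\alpha}\subseteq H\}$ is a lower ideal of the root poset. Put $d(w)=|N(w)\cap\Phi_H|$. The following is the real form of the well-known dimension formula for Hessenberg--Schubert cells.

\begin{lemma}\label{lem:dim}
If $\dot wB\in Y$, then $Y_{1,w}$ is a nonempty manifold of dimension $d(w)$.
\end{lemma}

\begin{proof}
Since $[\fu,e]=[\fu,\fu]$, the orbit map $U\to e+[\fu,\fu]$, $u\mapsto\Ad_{u^{-1}}e$, is a submersion. We have $u\dot wB\in Y$ if and only if the coordinates of $\Ad_{u^{-1}}e$ vanish at the roots $-w\alpha$ for $\alpha\in N(w)\setminus\Phi_H$. None of these roots is simple, because $\dot wB\in Y$. So $Y\cap X_w^\circ$ is a manifold of dimension $d(w)$. The stratum $Y_{1,w}$ is open in it and contains $\exp(e)\dot wB$.
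\end{proof}

\begin{proof}[Proof of Theorem B]
One direction is Theorem A. For the other, suppose that $H$ is not of the form \eqref{eq:H}. Erase the edges $\{i,j\}$ with $\alpha_i+\alpha_j\notin\Phi_H$, and define $\Phi'$ by the resulting blocks. Since $\Phi_H$ is a lower ideal, $\Phi_H\subseteq\Phi'$, and by assumption the inclusion is strict. Choose $\beta\in\Phi'\setminus\Phi_H$ of minimal height. Its height is at least $3$, and all positive roots strictly below it lie in $\Phi_H$.

Write $\beta=\gamma+\alpha_i$ and $\gamma=\delta_1+\delta_2$ with positive roots $\gamma,\delta_1,\delta_2$. As $G$ is simply laced, $\gamma(\alpha_i^\vee)=-1$, and we may assume $\delta_1(\alpha_i^\vee)=-1$ and $\delta_2(\alpha_i^\vee)=0$. Then $\alpha_i,\delta_1,\delta_2$ is a base of a root system of type $A_3$. In particular $\delta_1,\delta_2,\beta$ are linearly independent, so some $v\in W$ satisfies
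\[
v\delta_1<0,\qquad v\delta_2<0,\qquad v\beta>0 .
\]
Take such a $v$ which is minimal in the weak order. Then $v^{-1}\alpha_j\in\Phi^+\cup\{-\delta_1,-\delta_2\}$ for all $j$, since otherwise $s_jv$ would be a smaller choice. Hence, for all $t$,
\[
\Ad_{y_i(-t)}\Ad_{\dot v^{-1}}e\ \in\ \fb+\fg_{-\alpha_i}+\fg_{-\delta_1}+\fg_{-\delta_1-\alpha_i}+\fg_{-\delta_2}\ \subseteq\ H .
\]
Moreover $v\alpha_i=v\beta-v\gamma>0$, so $w\coloneqq vs_i>v$. By (P3), $\dot vy_i(t)B\in Y_{v,w}$ for $t>0$. In particular, $v$ and $w$ are admissible. Applying $\exp(e)$ and letting $t\to0$, we obtain
\begin{equation}\label{eq:meet}
Y_{1,v}\cap\overline{Y_{1,w}}\neq\emptyset .
\end{equation}

We now compare dimensions. Since $N(w)=\{\alpha_i\}\sqcup s_iN(v)$, we have
\[
d(w)-1=|\{\alpha\in N(v)\mid s_i\alpha\in\Phi_H\}|,\qquad d(v)=|\{\alpha\in N(v)\mid\alpha\in\Phi_H\}|.
\]
An orbit of $s_i$ on $\Phi^+\setminus\{\alpha_i\}$ contributes equally to the two counts, unless it is a pair $\{\alpha,\alpha+\alpha_i\}$ with exactly one member in $N(v)$. That member must be $\alpha$, because $v\alpha_i>0$. As $\Phi_H$ is a lower ideal, such a pair contributes no more to the first count than to the second. The pair $\{\gamma,\beta\}$ contributes strictly less. Hence $d(w)\le d(v)$.

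By Lemma~\ref{lem:dim} and \eqref{eq:meet}, the closure of $Y_{1,w}$ meets another stratum of at least the same dimension. This cannot happen in a CW complex.
\end{proof}

\begin{example}
Let $Y=\{V_\bullet\mid eV_1\subseteq V_3\}$ for $G=SL_4$. The proof gives $v=1432$ and $w=4132$. Both $Y_{1,v}$ and $Y_{1,w}$ have dimension $3$, and the first meets the closure of the second.
\end{example}

\end{document}
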